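\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Torsion in the first syzygies of Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13F65, 05E40, 06A11}
\keywords{Hibi ring, distributive lattice, Betti numbers, characteristic, squarefree divisor complex}

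\begin{document}

\begin{abstract}
Let $P$ be a finite poset and $\kk[P]$ its Hibi ring over a field $\kk$. A conjecture recorded by Terai in 1996 states that the second Betti number of $\kk[P]$ does not depend on $\kk$. We disprove it. We first give generators and relations, over the integers and for every $P$, for the nonlinear first syzygies of the defining ideal. We deduce that the conjecture holds when $P$ has at most five elements, and that it fails in characteristic $2$ for a poset with six elements and for almost all large posets. Finally, we show that it fails in every positive characteristic: every finite abelian group is a direct summand of the integral $\Tor_2$ of some Gorenstein Hibi ring.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\kk$ and a finite poset $P$, and denote by $L$ the set of \emph{filters} of $P$, i.e., its upward closed subsets. It is a distributive lattice, and every finite distributive lattice has this form. In the polynomial ring $S=\kk[x_U\mid U\in L]$, consider the ideal
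\[
I_P=\langle\, x_Ux_V-x_{U\cap V}\,x_{U\cup V}\mid U,V\in L\,\rangle .
\]
The quotient $\kk[P]:=S/I_P$ is the \emph{Hibi ring} of $P$ (or of $L$). By \cite{Hibi}, it is isomorphic to the toric ring generated by the monomials $t\prod_{p\in U}t_p$, $U\in L$, and the binomials above form a Gr\"obner basis of $I_P$. It is a normal Cohen-Macaulay domain, and it is Gorenstein exactly when all the maximal chains of $P$ have the same length. We are interested in its Betti numbers
\[
\beta_i^{\kk}(P):=\dim_\kk\Tor_i^S(\kk[P],\kk),
\]
and specifically in $\beta_2^\kk(P)$, the number of minimal first syzygies of $I_P$. We refer to \cite{Ene} for a survey on the resolutions of these rings.

The number $\beta_1^\kk(P)$ counts the incomparable pairs in $L$, so it is the same for all fields. The number $\beta_3^\kk(P)$ is not. Indeed, when $P$ is a disjoint union of two chains, $I_P$ is the ideal of $2$-minors of a generic matrix, and Hashimoto \cite{Has} showed that its third Betti number can increase in characteristic $3$. For the index in between, the following conjecture is recorded by Terai \cite[Introduction]{Ter}:
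\begin{quote}
\emph{For every finite poset $P$, the number $\beta_2^\kk(P)$ is independent of $\kk$.}
\end{quote}
Two results point in this direction. The second Betti number of a generic determinantal ring is independent of $\kk$ by a theorem of Kurano \cite{Kur}. So is that of any Stanley-Reisner ring \cite{BH95,TH}, and in particular that of the Gr\"obner degeneration of $\kk[P]$. Arbitrary semigroup rings behave differently: Bruns and Herzog \cite{BH97} realized every simplicial complex, up to homotopy, as one of the complexes that compute their Betti numbers, and \cite{Ter} contains a monomial curve whose second Betti number depends on $\kk$. In this paper we show that the conjecture is false in every positive characteristic.

In Section~\ref{sec:presentation} we reduce the question to syzygies of degree $4$ and to posets with three layers. The main result there, Theorem~\ref{thm:presentation}, presents each multigraded piece of the integral $\Tor_2$ in this degree. The generators are indexed by pairs of subsets of the two outer layers, and the relations by certain colorings of the poset with four colors.

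In Section~\ref{sec:six} we use this presentation to find a smallest counterexample. The conjecture holds when $|P|\le 5$ (Proposition~\ref{prop:free}). When $P$ is the crown with six elements, so that $L$ is the free distributive lattice on three generators, there is exactly one extra first syzygy in characteristic $2$ (Theorem~\ref{thm:crown}). It follows that the conjecture fails for almost all posets (Corollary~\ref{cor:almostall}).

These examples leave open whether $2$ is the only exceptional characteristic. In Section~\ref{sec:arbitrary} we prove that every finite abelian group is a direct summand of the integral $\Tor_2$ of a Gorenstein Hibi ring (Theorem~\ref{thm:universal}). Hence every prime is exceptional for some poset, and the excess over characteristic $0$ is unbounded (Corollary~\ref{cor:primes}). No proof relies on a machine computation.

\section{Presentation of the first syzygies using colorings}\label{sec:presentation}

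Write $\one_U$ for the indicator function of $U\subset P$, and grade $S$ by $\deg(x_U)=(1,\one_U)$. The multidegrees that occur in $\kk[P]$ are the pairs $(n,f)$ where $f:P\to\{0,\dots,n\}$ is order-preserving. A \emph{factorization} of $(n,f)$ is a tuple $(U_1,\dots,U_n)$ of filters, not necessarily distinct, such that $\sum_i\one_{U_i}=f$. For instance, the sets $\{f\ge 1\},\dots,\{f\ge n\}$ form a factorization. The \emph{squarefree divisor complex} $\Delta_{n,f}$ is the simplicial complex whose faces are the subsets of the sets $\{U_1,\dots,U_n\}$, where $(U_1,\dots,U_n)$ is a factorization of $(n,f)$.

These complexes compute the Betti numbers of any positive affine semigroup ring. In our situation, the statement reads as follows.

\begin{proposition}[{\cite[Sect.~1]{BH97}; see also \cite{CM}}]\label{prop:BH}
For all $i$ and all $(n,f)$,
\[
\Tor_i^S(\kk[P],\kk)_{(n,f)}\cong\tilde H_{i-1}(\Delta_{n,f};\kk).
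\]
\end{proposition}

We call $T(P):=\bigoplus_{(n,f)}H_1(\Delta_{n,f};\Z)$ the \emph{integral} $\Tor_2$ of the Hibi ring. Since $H_0$ is always free, the universal coefficient theorem gives
\begin{equation}\label{eq:beta2}
\beta_2^\kk(P)=\dim_\kk\,(T(P)\otimes_\Z\kk).
\end{equation}
The next lemma shows that $T(P)$ is finitely generated and locates its torsion.

\begin{lemma}\label{lem:degree4}
The group $H_1(\Delta_{n,f};\Z)$ is zero if $n\ge5$, and free if $n\le3$.
\end{lemma}

\begin{proof}
The ideal $I_P$ has an initial ideal generated by quadratic monomials. By the Taylor resolution and the upper semicontinuity of Betti numbers, $\Tor_2^S(\kk[P],\kk)$ vanishes in degrees $n\ge5$. This holds for every $\kk$, which proves the first statement. If $n\le 3$, then $\dim\Delta_{n,f}\le2$. An edge lies in at most one triangle, because all but one of the terms of a factorization determine the remaining one. Thus $\Delta_{n,f}$ collapses onto a graph.
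\end{proof}

By \eqref{eq:beta2}, if $\kk$ has characteristic $\ell>0$, then $\beta_2^\kk(P)-\beta_2^\Q(P)$ is the number of cyclic summands in the $\ell$-primary part of $T(P)$. So the conjecture says that $T(P)$ is torsion-free.

A \emph{layered poset} is a finite poset $Q$ with a partition $Q=A\sqcup B\sqcup C$, possibly with empty parts, such that the function $f_Q$ equal to $1$ on $A$, to $2$ on $B$ and to $3$ on $C$ is strictly order-preserving. We write $\Delta(Q):=\Delta_{4,f_Q}$, and a factorization of $(4,f_Q)$ is called a \emph{factorization of $Q$}.

Given an order-preserving map $f:P\to\{0,\dots,4\}$, let $A$, $B$ and $C$ be the sets of connected components of the subposets $f^{-1}(1)$, $f^{-1}(2)$ and $f^{-1}(3)$. With the order generated by that of $P$, their union is a layered poset, which we denote by $P_f$.

\begin{lemma}\label{lem:layered}
The complexes $\Delta_{4,f}$ and $\Delta(P_f)$ are isomorphic.
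\end{lemma}

\begin{proof}
Every term of a factorization of $(4,f)$ contains $f^{-1}(4)$ and misses $f^{-1}(0)$. If $p<q$ and $f(p)=f(q)$, it contains both $p$ and $q$ or neither. Hence it is the union of $f^{-1}(4)$ and the components in a filter of $P_f$. Conversely, every such union is a filter of $P$. This identifies the factorizations on both sides.
\end{proof}

For the rest of the section, $Q=A\sqcup B\sqcup C$ is a layered poset.

\begin{definition}\label{def:Gamma}
Consider symbols $[X,Y]$ with $X\subset A$ and $Y\subset C$, and for two filters $U,V$ of $Q$ set
\[
\psi(U,V):=[U\cap A,\,V\cap C]-[V\cap A,\,U\cap C].
\]
We denote by $\Gamma(Q)$ the abelian group generated by these symbols, subject to the relations
\begin{gather}
[X,Y]=[A\setminus X,Y]=[X,C\setminus Y],\qquad[\emptyset,Y]=[X,\emptyset]=0,\tag{R1}\label{R1}\\
\psi(U_1,U_2)+\psi(U_2,U_3)+\psi(U_3,U_1)=0,\tag{R2}\label{R2}
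\end{gather}
for all $X,Y$ and all factorizations $(U_1,U_2,U_3,U_4)$ of $Q$.
\end{definition}

The terms of a factorization can be permuted, so \eqref{R2} says that $\psi$ is a $1$-cocycle on $\Delta(Q)$ with values in $\Gamma(Q)$. It turns out to be the universal one.

\begin{theorem}\label{thm:presentation}
The cocycle $\psi$ induces an isomorphism $\psi_*:H_1(\Delta(Q);\Z)\to\Gamma(Q)$.
\end{theorem}

\begin{proof}
We use three kinds of factorizations. For $X\subset A$, set $X^+:=X\cup B\cup C$. Then, for all $X\subset A$ and $Y\subset C$,
\begin{equation}\label{eq:F1}
\big(X^+,\ (A\setminus X)^+,\ Y,\ C\setminus Y\big)
\end{equation}
is a factorization. Next, for any filter $U$, the function $f_Q-\one_U$ is order-preserving because $f_Q$ is strictly so. Its level sets give the factorization
\begin{equation}\label{eq:F2}
\big(U,\ (A\setminus U)^+,\ (B\setminus U)\cup C,\ C\setminus U\big).
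\end{equation}
Finally, call $U,V$ \emph{compatible} if they occupy two different positions in some factorization. In this case $C\subset U\cup V$, and the level sets of $f_Q-\one_U-\one_V$ give a factorization $(U,V,U\up V,U\dn V)$, where
\begin{align*}
U\up V&=\big(A\setminus(U\cup V)\big)\cup\big(B\setminus(U\cap V)\big)\cup C,\\
U\dn V&=\big(B\setminus(U\cup V)\big)\cup\big(C\setminus(U\cap V)\big).
\end{align*}

By \eqref{eq:F1}, $\emptyset\to X^+\to Y\to Q\to\emptyset$ is a closed walk in $\Delta(Q)$. By \eqref{R1}, the sum of $\psi$ along it is $[X,Y]$. So $\psi_*$ is surjective.

To prove that it is injective, set $H:=H_1(\Delta(Q);\Z)$ and take a $1$-cocycle $\phi$ with values in $H$ that induces the identity of $H$. We regard $\phi$ as an antisymmetric function on compatible pairs, with $\phi(U,U)=0$. Then $\phi(U,W)=\phi(U,V)+\phi(V,W)$ whenever $U,V,W$ occupy three different positions in a factorization. It suffices to find a homomorphism $\gamma:\Gamma(Q)\to H$ such that $\phi$ is cohomologous to $\gamma\circ\psi$, since then $\gamma\circ\psi_*$ is the identity.

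Set $\rho(U):=\phi(U,(A\setminus U)^+)+\phi((A\setminus U)^+,\emptyset)$. Then $\rho(\emptyset)=0$, and $\rho(X^+)=\phi(X^+,\emptyset)$ by \eqref{eq:F1}. After replacing $\phi(U,V)$ by $\phi(U,V)-\rho(U)+\rho(V)$, we may therefore assume that
\begin{equation}\label{eq:normal}
\phi(X^+,\emptyset)=0\quad\text{and}\quad\phi(U,(A\setminus U)^+)=0
\end{equation}
for all $X\subset A$ and all filters $U$. If $U,W$ are compatible and $W$ misses $A\cup(U\cap B)$, then $U\up W=(A\setminus U)^+$, and hence
\begin{equation}\label{eq:move}
\phi(U,W)=\phi((A\setminus U)^+,W).
\end{equation}

\noindent\emph{Claim.} If $U,V$ are compatible, and either both miss $A$ or both contain $C$, then $\phi(U,V)=0$.

\noindent\emph{Proof of the claim.} In the first case, set $W:=U\dn V$. By \eqref{eq:move}, $\phi(U,W)=\phi(Q,W)=\phi(V,W)$, so $\phi(U,V)=0$. For the second case, note that $\phi(U',\emptyset)=0$ for every filter $U'\supset C$, by \eqref{eq:F2} and \eqref{eq:normal}. Set $W:=U\up V$, which contains $C$. Since $U\dn W=\emptyset$, we get $\phi(U,W)=\phi(U,\emptyset)-\phi(W,\emptyset)=0$. In the same way $\phi(V,W)=0$, and the claim follows.

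By \eqref{eq:normal} and the claim, $\phi$ vanishes on the three pairs of consecutive terms of \eqref{eq:F2}. So $\phi(W,C\setminus W)=0$ for every filter $W$. Now define $\gamma(X,Y):=\phi(X^+,Y)$. By \eqref{eq:F1}, \eqref{eq:normal} and the claim, $\gamma$ satisfies \eqref{R1}. If $X^+$ and $W$ are compatible, then $X^+\dn W=C\setminus W$, and therefore
\begin{equation}\label{eq:move2}
\phi(X^+,W)=\phi(X^+,C\setminus W)=\gamma(X,W\cap C).
\end{equation}

Let $U,V$ be any compatible filters, and set $W:=U\dn V$ and $W':=U\dn W$. Both $W$ and $W'$ miss $A\cup(U\cap B)$. Moreover, $W'\cap C=V\cap C$ because $C\subset U\cup V$. Applying the claim, \eqref{eq:move} and \eqref{eq:move2} in this order, we obtain
\[
\phi(U,W)=\phi(U,W')=\phi((A\setminus U)^+,W')=\gamma(U\cap A,V\cap C).
\]
Exchanging $U$ and $V$ gives $\phi(V,W)=\gamma(V\cap A,U\cap C)$. Hence
\[
\phi(U,V)=\gamma(U\cap A,V\cap C)-\gamma(V\cap A,U\cap C).
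\]
Since $\phi$ is a cocycle, $\gamma$ also satisfies \eqref{R2}. So it defines a homomorphism on $\Gamma(Q)$, and $\phi=\gamma\circ\psi$.
\end{proof}

It is convenient to read a factorization $(U_1,\dots,U_4)$ as a \emph{coloring} $\kappa$ of $Q$. An element $a\in A$ gets the only color $i$ such that $a\in U_i$. An element $c\in C$ gets the only color $i$ such that $c\notin U_i$. An element $b\in B$ gets the set of the two colors $i$ such that $b\in U_i$. An assignment of this kind comes from a factorization if and only if
\begin{equation}\label{eq:coloring}
\kappa(a)\in\kappa(b)\ \text{ if }a<b,\qquad\kappa(c)\notin\kappa(b)\ \text{ if }b<c,\qquad\kappa(a)\ne\kappa(c)\ \text{ if }a<c.
\end{equation}
Denote by $A_i\subset A$ and $C_i\subset C$ the sets of elements of color $i$. In the presence of \eqref{R1}, the relations \eqref{R2} become
\[
\psi_{ij}+\psi_{jk}+\psi_{ki}=0,\qquad\text{where }\ \psi_{ij}:=[A_i,C_j]-[A_j,C_i].
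\]

\begin{example}\label{ex:square}
Let $|A|=|C|=2$ and $B=\emptyset$, with $a<c$ for all $a\in A$ and $c\in C$. For a subset $X$ of $A$ or of $C$, set $s(X):=1$ if $|X|=1$, and $s(X):=0$ otherwise. The function $(X,Y)\mapsto s(X)s(Y)$ satisfies \eqref{R1}, and we check \eqref{R2}. If $A$ or $C$ is monochromatic, all the terms vanish. Otherwise, the four elements have four different colors. Then $s(C_i)=1-s(A_i)$, so
\[
s(A_i)s(C_j)-s(A_j)s(C_i)=s(A_i)-s(A_j),
\]
and \eqref{R2} holds. As $\Gamma(Q)$ is cyclic by \eqref{R1}, we get $\Gamma(Q)\cong\Z$. Here $I_Q$ is a complete intersection of two quadrics, and this group accounts for their Koszul syzygy.
\end{example}

The relations that we will need all come from the following lemma. Let $X_1,X_2\subset A$ be disjoint, and let $Y_1,Y_2\subset C$ be disjoint. We say that $(X_1,X_2;Y_1,Y_2)$ \emph{splits} if some coloring of $Q$ gives the color $1$ to $X_1\cup Y_2$, the color $2$ to $X_2\cup Y_1$, the color $3$ to the rest of $A$, and the color $4$ to the rest of $C$.

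\begin{lemma}\label{lem:split}
If $(X_1,X_2;Y_1,Y_2)$ splits, then $[X_1\cup X_2,Y_1\cup Y_2]=[X_1,Y_1]+[X_2,Y_2]$.
\end{lemma}

\begin{proof}
Set $X_0:=A\setminus(X_1\cup X_2)$ and $Y_0:=C\setminus(Y_1\cup Y_2)$, and let $(U_1,\dots,U_4)$ be the factorization given by the coloring. The relation $\psi_{34}=\psi_{31}+\psi_{14}$ reads
\[
[X_0,Y_0]=[X_0,Y_2]+[X_1,Y_0].
\]
Replacing $(U_2,U_3)$ by $(U_2\cap U_3,U_2\cup U_3)$ yields another factorization. On $A\cup C$, the only change is that $X_2$ gets the color $3$, and $\psi_{14}=\psi_{12}+\psi_{24}$ becomes $[X_1,Y_0]=[X_1,Y_1]$. If we replace instead $(U_2,U_4)$ by $(U_2\cup U_4,U_2\cap U_4)$, then $Y_1$ gets the color $4$, and $\psi_{31}=\psi_{32}+\psi_{21}$ becomes $[X_0,Y_2]=[X_2,Y_2]$. We conclude by \eqref{R1}.
\end{proof}

\section{A counterexample with six elements}\label{sec:six}

We first check that torsion requires at least three elements in each outer layer.

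\begin{proposition}\label{prop:free}
Let $Q=A\sqcup B\sqcup C$ be a layered poset. If $|A|\le2$ or $|C|\le2$, then $\Gamma(Q)$ is free. Consequently, $\beta_2^\kk(P)$ is independent of $\kk$ whenever $P$ does not contain two disjoint antichains of size $3$, and in particular when $|P|\le5$.
\end{proposition}

\begin{proof}
The two cases are symmetric, and $\Gamma(Q)=0$ if $|A|\le1$. So let $A=\{a,a'\}$. Then $\Gamma(Q)$ is generated by the elements $y(Y):=[\{a\},Y]$. A coloring with $\kappa(a)=\kappa(a')$ imposes no relation. If, say, $\kappa(a)=1$ and $\kappa(a')=2$, then
\[
\psi_{12}=y(C_2)-y(C_1),\qquad\psi_{1j}=\psi_{2j}=y(C_j)\ \text{ for }j=3,4,\qquad\psi_{34}=0,
\]
and the relations amount to $y(C_1)=y(C_2)$ and $y(C_3)=y(C_4)$. Thus each defining relation either identifies two generators or kills one, and $\Gamma(Q)$ is free.

If both outer layers of $P_f$ have at least three elements, then $f^{-1}(1)$ and $f^{-1}(3)$ contain antichains of size $3$. So the second statement follows from \eqref{eq:beta2}, Lemmas~\ref{lem:degree4} and~\ref{lem:layered}, and Theorem~\ref{thm:presentation}.
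\end{proof}

The \emph{crown} is the poset on $\{a_1,a_2,a_3,c_1,c_2,c_3\}$ whose only strict relations are $a_i<c_j$ for $i\ne j$. It has $18$ filters, and they form the free distributive lattice on three generators.

\begin{theorem}\label{thm:crown}
If $P$ is the crown, the torsion subgroup of $T(P)$ is $\Z/2\Z$. Therefore,
\[
\beta_2^\kk(P)=\begin{cases}\beta_2^\Q(P)+1&\text{if }\operatorname{char}(\kk)=2,\\ \beta_2^\Q(P)&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
The only antichains of size $3$ are $A=\{a_1,a_2,a_3\}$ and $C=\{c_1,c_2,c_3\}$. By Section~\ref{sec:presentation} and Proposition~\ref{prop:free}, it suffices to prove that $\Gamma(Q)\cong\Z/2\Z$ for the layered poset $Q=A\sqcup\emptyset\sqcup C$. We omit the braces of singletons.

By \eqref{R1}, the elements $h_{ij}:=[a_i,c_j]$ generate $\Gamma(Q)$. By \eqref{eq:coloring}, a quadruple $(X_1,X_2;Y_1,Y_2)$ splits as soon as $X_1\cup Y_2$ and $X_2\cup Y_1$ are antichains. For $\{i,j,k\}=\{1,2,3\}$, Lemma~\ref{lem:split} and \eqref{R1} give the following relations:
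\[
\begin{array}{c|c|c|c}
(a_i,\emptyset;\emptyset,c_i)&(a_i,a_j;c_j,\emptyset)&(a_i,\emptyset;c_j,c_i)&(a_i,a_j;c_j,c_i)\\ \hline
h_{ii}=0&h_{kj}=h_{ij}&h_{ik}=h_{ij}&h_{kk}=h_{ij}+h_{ji}
\end{array}
\]
By the second and third relations, the six elements $h_{ij}$ with $i\ne j$ are all equal, say to $h$. By the first and fourth, $h$ generates $\Gamma(Q)$ and $2h=0$.

To see that $h\ne0$, let $\gamma(X,Y)\in\Z/2\Z$ be the parity of the number of pairs $(a,c)\in X\times Y$ with $a<c$. Each element of the crown is comparable to exactly two others, so $\gamma$ satisfies \eqref{R1}. In any coloring, $\gamma(A_i,C_i)=0$ for all $i$. Hence the value of $\gamma$ on $\psi_{12}+\psi_{23}+\psi_{31}$ is
\[
\sum_{1\le i,j\le3}\gamma(A_i,C_j)=\gamma(A\setminus A_4,C\setminus C_4)=\gamma(A_4,C_4)=0.
\]
Thus $\gamma$ defines a homomorphism $\Gamma(Q)\to\Z/2\Z$, and it sends $h$ to $1$.
\end{proof}

This torsion passes to many larger posets. Recall that $D\subset P$ is \emph{convex} if $p<q<r$ and $p,r\in D$ imply $q\in D$.

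\begin{corollary}\label{cor:almostall}
Suppose that $\operatorname{char}(\kk)=2$. If some convex subset of $P$ induces a crown, then $\beta_2^\kk(P)>\beta_2^\Q(P)$. The proportion of the partial orders on $\{1,\dots,m\}$ with this property tends to $1$ as $m\to\infty$.
\end{corollary}

\begin{proof}
Let $D$ be such a subset. Define $f$ to be $1$ on the minimal elements of $D$, $3$ on its maximal elements, $4$ on the elements of $P\setminus D$ that lie above some element of $D$, and $0$ elsewhere. By convexity, $f$ is order-preserving, and $P_f$ is the crown. So $T(P)$ has a summand $\Z/2\Z$.

For the second statement, we use the theorem of Kleitman and Rothschild \cite{KR}: all but a vanishing proportion of the partial orders on $\{1,\dots,m\}$ admit a partition into antichains $L_1,L_2,L_3$, of sizes $(\frac14+o(1))m$, $(\frac12+o(1))m$ and $(\frac14+o(1))m$, such that every strict relation increases the index and all of $L_1$ lies below all of $L_3$. For a fixed partition, such an order is determined by the relations between $L_2$ and $L_1\cup L_3$, which leaves at most $2^{m^2/4}$ choices.

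Any crown in $L_1\cup L_2$ is convex. Choose as many disjoint triples as possible in $L_1$ and in $L_2$. For large $m$, there are at least $m^2/100$ pairs formed by one triple from each. Different pairs involve disjoint sets of nine possible relations, and at least one of the $2^9$ choices for these relations yields a crown. So at most $3^m\,2^{m^2/4}(1-2^{-9})^{m^2/100}$ of the orders above have no convex crown. This is negligible, because there are at least $2^{\lfloor m^2/4\rfloor}$ partial orders.
\end{proof}

\section{Torsion of arbitrary order}\label{sec:arbitrary}

Let $M$ be a finite abelian group. Our goal is to build a layered poset $Q$ such that $M$ is a direct summand of $\Gamma(Q)$. The middle layer, which was empty in Section~\ref{sec:six}, will now serve to discard most of the colorings. The torsion will be detected by a set function that is additive on each partition of a given family without being a measure. Functions of this kind are familiar from the theory of states on orthomodular lattices; see, e.g., \cite{Gre}.

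\subsection{Construction of the poset}

Choose a finite pure $2$-dimensional simplicial complex $\Sigma$ with at least two triangles and with $H_1(\Sigma;\Z)\cong M$. Let $E$ be its set of nonempty faces, so $|E|\ge9$. Subdivide $\Sigma$ by joining the barycenter of each triangle to the midpoints of its sides. The resulting cell complex has vertex set $E$. We call its $1$-cells \emph{segments} and its $2$-cells \emph{squares}, and we identify them with their vertex sets, which have sizes $2$ and $4$. Every segment is a side of some square.

Each segment has exactly one endpoint that is a midpoint, and we orient it away from this endpoint. With this choice, the boundary of a square is, up to sign, the sum of two opposite sides minus the sum of the other two. Let $N$ be the group of cellular $1$-chains modulo boundaries, and write $\bar e\in N$ for the class of a segment $e$. The quotient of $N$ by $H_1(\Sigma;\Z)$ embeds in the group of $0$-chains, so it is free. Hence $M$ is a direct summand of $N$.

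List as $\{e_i,e_i'\}$, $i\in I$, all the pairs of opposite sides of squares, and set $\Omega:=\{0,1,2\}^I$. Define $\iota:E\to\Omega$ by
\[
\iota(p)_i=1\ \text{ if }p\in e_i,\qquad\iota(p)_i=2\ \text{ if }p\in e_i',\qquad\iota(p)_i=0\ \text{ otherwise.}
\]
The \emph{trace} of $X\subset\Omega$ is $\tr X:=\iota^{-1}(X)\subset E$. A set of three points of $\Omega$ is \emph{flat} if no coordinate takes three different values on it.

\begin{definition}\label{def:Q}
The layered poset $Q$ has layers
\[
A=\{a_\omega\mid\omega\in\Omega\cup\{*\}\},\quad B=\{b_\tau,b'_\tau\mid\tau\subset\Omega\text{ flat}\},\quad C=\{c_\omega\mid\omega\in\Omega\cup\{*\}\},
\]
where $*$ is a new symbol. Its strict relations are:
\begin{itemize}
\item $a_*<c$ for all $c\in C$, and $a<c_*$ for all $a\in A$;
\item $a_\omega<c_\omega$ for all $\omega\in\iota(E)$;
\item $a_\omega<b_\tau$ and $b'_\tau<c_\omega$ whenever $\omega\in\tau$.
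\end{itemize}
\end{definition}

All the maximal chains of $Q$ have two elements, so $\kk[Q]$ is Gorenstein. From now on, we identify $\Omega$ with $A\setminus\{a_*\}$ and with $C\setminus\{c_*\}$. By \eqref{eq:coloring}, a map $A\cup C\to\{1,2,3,4\}$ extends to a coloring of $Q$ if and only if comparable elements get different colors and no flat set, in $A$ or in $C$, gets three colors.

The last condition is very restrictive. The next lemma is a form of the classical description of S{\l}upecki's clone; see \cite{Lau}. We include its short proof.

\begin{lemma}\label{lem:slupecki}
Let $\kappa$ be a function on $\Omega$ that takes at most two values on every flat set. Then $\kappa$ takes at most two values, or it depends on a single coordinate.
\end{lemma}

\begin{proof}
Assume that $\kappa$ takes at least three values. There are points $u,v$ that differ in exactly one coordinate $i$ and satisfy $\kappa(u)\ne\kappa(v)$; say $u_i=0$ and $v_i=1$. Any point where $\kappa$ takes a third value has $i$-th coordinate $2$, since otherwise it would form a flat set with $u$ and $v$.

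Let $w^2$ be such a point, and let $w^0,w^1$ be obtained from it by changing the $i$-th coordinate to $0$ and $1$. Then $\kappa(w^0)\in\{\kappa(u),\kappa(v)\}$. No coordinate takes three values on $u,w^0,w^2$, so $\kappa(w^0)=\kappa(u)$. Similarly, $\kappa(w^1)=\kappa(v)$. In particular, $\kappa$ takes three different values on $w^0,w^1,w^2$.

Now let $x\in\Omega$ and $k:=x_i$. For each $l\ne k$, no coordinate takes three values on $x,w^k,w^l$, so $\kappa(x)\in\{\kappa(w^k),\kappa(w^l)\}$. As there are two choices for $l$, we get $\kappa(x)=\kappa(w^k)$.
\end{proof}

\subsection{A direct summand of the syzygies}

We now construct homomorphisms $N\to\Gamma(Q)\to N$ whose composition is the identity.

\begin{lemma}\label{lem:section}
There is a homomorphism $\sigma:N\to\Gamma(Q)$ such that $\sigma(\bar e)=[X,\Omega]$ for every segment $e$ and every $X\subset\Omega$ with $\tr X=e$.
\end{lemma}

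\begin{proof}
Let $X,Y\subset\Omega$ have the same trace. Then $(X,\emptyset;Y,\Omega\setminus Y)$ and $(X,\Omega\setminus X;Y,\emptyset)$ split. Indeed, each copy of $\Omega$ gets at most two colors, the color of $a_*$ does not occur in $C$, the color of $c_*$ does not occur in $A$, and neither $X\setminus Y$ nor $Y\setminus X$ meets $\iota(E)$. By Lemma~\ref{lem:split},
\[
[X,\Omega]=[X,Y]=[\Omega,Y].
\]
Hence $[X,\Omega]=[X,X]$, and this element depends only on $\tr X$. We denote it by $\langle\tr X\rangle$.

For $i\in I$ and $k=1,2$, set $X_k:=\{\omega\in\Omega\mid\omega_i=k\}$, so that $\tr X_1=e_i$ and $\tr X_2=e_i'$. The quadruple $(X_1,X_2;X_1,X_2)$ splits, because $a_\omega$ and $c_\omega$ always get different colors and, on each copy of $\Omega$, the color depends only on the $i$-th coordinate. Therefore
\[
\langle e_i\rangle+\langle e_i'\rangle=\langle e_i\cup e_i'\rangle .
\]
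The right-hand side is the same for the two pairs of opposite sides of a square. So the assignment $e\mapsto\langle e\rangle$, which is defined on all segments, vanishes on boundaries.
\end{proof}

\begin{lemma}\label{lem:retraction}
There is a homomorphism $\gamma:\Gamma(Q)\to N$ such that $\gamma([X,\Omega])=\bar e$ whenever $X\subset\Omega$ and $\tr X$ is a segment $e$.
\end{lemma}

\begin{proof}
We first define a function $g$ on the subsets of $E$, with values in $N$. Set $g(e):=\bar e$ for a segment $e$. For a square, let $g$ be the sum of the classes of two opposite sides; both choices give the same element of $N$. If $F$ is a segment or a square, set $g(E\setminus F):=-g(F)$. There is no conflict, since $|E|\ge9$. Set $g:=0$ on all other subsets. Then $g(\emptyset)=0$, and $g(E\setminus F)=-g(F)$ for every $F\subset E$.

Call a partition of $\Omega$ \emph{basic} if it is the partition into three parts defined by a coordinate, or if it has two nonempty parts and is not refined by any of the former. Every subset of $\Omega$ other than $\emptyset$ and $\Omega$ is a union of parts of exactly one basic partition. By the definition of $g$, the function $X\mapsto g(\tr X)$ is additive on the unions of parts of any basic partition.

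\noindent\emph{Claim.} For any two basic partitions $\pi,\pi'$, there is a function $\mu_{\pi,\pi'}:E\to N$ such that $\sum_{p\in\tr X}\mu_{\pi,\pi'}(p)=g(\tr X)$ whenever $X$ is a union of parts of $\pi$ or a union of parts of $\pi'$.

\noindent\emph{Proof of the claim.} Consider the bipartite multigraph with the parts of $\pi$ on one side and the parts of $\pi'$ on the other, in which each $p\in E$ is an edge joining the two parts that contain $\iota(p)$. By additivity, it suffices to weight the edges so that the weights at each vertex $X$ add up to $g(\tr X)$. Let $F$ be the edge set of a connected component. On either side, $F$ is the trace of the union of the vertices of this component. So the prescribed values add up to $g(F)$ on both sides. Give weight $0$ to the edges outside a spanning tree of the component, and determine the other weights by removing leaves one at a time. The condition at the last vertex holds because the two sums agree. This proves the claim.

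Fix such a function for each pair $(\pi,\pi')$. Given $X,Y\subset\Omega$, take basic partitions $\pi$ and $\pi'$ such that $X$ is a union of parts of $\pi$ and $Y$ is a union of parts of $\pi'$, and set
\[
\gamma(X,Y):=\sum_{p\in\tr(X\cap Y)}\mu_{\pi,\pi'}(p).
\]
This does not depend on the choices. The sum is $0$ if $X$ or $Y$ is empty, it is $g(\tr Y)$ if $X=\Omega$, and it is $g(\tr X)$ if $Y=\Omega$. In all other cases, $\pi$ and $\pi'$ are unique. We extend $\gamma$ to all $X\subset A$ and $Y\subset C$, replacing $X$ by $A\setminus X$ when $a_*\in X$, and $Y$ by $C\setminus Y$ when $c_*\in Y$. Then $\gamma$ satisfies \eqref{R1} and takes the required values.

It remains to check \eqref{R2}. Fix a coloring of $Q$. By Lemma~\ref{lem:slupecki}, the four sets $A_i\cap\Omega$ are unions of parts of a single basic partition $\pi$, and the four sets $C_j\cap\Omega$ are unions of parts of a single basic partition $\pi'$. For $p\in E$, put $A^p:=\{a_*,a_{\iota(p)}\}$ and $C^p:=\{c_*,c_{\iota(p)}\}$. With the notation of Example~\ref{ex:square}, we have
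\[
\gamma(A_i,C_j)=\sum_{p\in E}s(A_i\cap A^p)\,s(C_j\cap C^p)\,\mu_{\pi,\pi'}(p)\qquad\text{for all }i,j.
\]
Both elements of $A^p$ lie below both elements of $C^p$. So our coloring restricts on $A^p\cup C^p$ to a coloring of the poset in Example~\ref{ex:square}. By that example, each summand satisfies \eqref{R2} for this coloring, and hence so does $\gamma$.
\end{proof}

Putting the two lemmas together, we obtain the main result of this section.

\begin{theorem}\label{thm:universal}
For every finite abelian group $M$, there is a finite poset $Q$, all of whose maximal chains have two elements, such that $M$ is a direct summand of $T(Q)$.
\end{theorem}

\begin{proof}
Take $Q$ as in Definition~\ref{def:Q}. By Lemmas~\ref{lem:section} and~\ref{lem:retraction}, $\gamma\circ\sigma$ fixes the class of every segment, so it is the identity of $N$. Thus $N$, and with it $M$, is a direct summand of $\Gamma(Q)$. By Theorem~\ref{thm:presentation}, $\Gamma(Q)$ is the summand of $T(Q)$ of multidegree $(4,f_Q)$.
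\end{proof}

\begin{corollary}\label{cor:primes}
Let $\ell_1,\dots,\ell_k$ be primes and let $r\ge1$. There is a finite poset $Q$ whose Hibi ring is Gorenstein over every field and such that
\[
\beta_2^\kk(Q)\ge\beta_2^\Q(Q)+r
\]
whenever $\operatorname{char}(\kk)\in\{\ell_1,\dots,\ell_k\}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:universal} to $M=(\Z/\ell_1\cdots\ell_k\Z)^r$ and use \eqref{eq:beta2}.
\end{proof}

\end{document}
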